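\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}

\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\bter}{\beta_{\rm ter}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Tensor tomography for Gaussian thermostats]{A short proof of tensor tomography for Gaussian thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assylbekov and Zhou showed that the ray transform of an Anosov Gaussian
thermostat on a closed surface is $s$-injective on $m$-tensors if the
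terminator value is at least $(m+1)/2$. We deduce this from the Liv\v sic
theorem by one integration by parts and one inequality along orbits. The
argument also applies to surfaces with boundary.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Gaussian thermostats}
Throughout, $(M,g)$ is a compact connected oriented Riemannian surface, closed
except in Section~\ref{sec:boundary}, and $E$ is a smooth vector field on $M$.
Write $iv$ for the vector $v$ rotated by $\pi/2$. The {\it thermostat
geodesics} of $(M,g,E)$ are the unit speed solutions of
$$
D_t\dot\gamma=\lambda(\gamma,\dot\gamma)\,i\dot\gamma,\qquad
\lambda(x,v):=\langle E(x),iv\rangle .
$$
Their lifts to the unit sphere bundle $SM$ are the orbits of a flow $\phi_t$,
the {\it Gaussian thermostat}. Its generator is $\G=X+\lambda V$, where $X$ is
the geodesic vector field and $V$ generates the rotation of the fibres. We put
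$$
q:=V\lambda=-\langle E,v\rangle,\qquad \K:=K-\div_gE,
$$
where $K$ is the Gaussian curvature. The function $\K$ is the {\it thermostat
curvature}.

\subsection{Thermostat ray transforms}
We identify a smooth symmetric $m$-tensor field $\varphi$ with the function
$\varphi_x(v,\dots,v)$ on $SM$. The {\it ray transform} $I_m\varphi$ lists the
integrals of this function over the closed orbits of $\phi_t$. One calls $I_m$
{\it $s$-injective} if every $\varphi$ in its kernel equals $\G h$ for a smooth
symmetric $(m-1)$-tensor field $h$.

For Anosov thermostats, Dairbekov and Paternain \cite{DP} proved
$s$-injectivity when $m=0,1$. Jane and Paternain \cite{JP} treated $m=2$ when
$K<0$ and $\div_gE=0$. For Anosov geodesic flows on surfaces all orders are
covered by the microlocal work of Guillarmou \cite{Gu}.

\subsection{Injectivity results for $I_m$}
The following notion was adapted to thermostats in \cite{AZ} from \cite{PSU}.

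\begin{Definition}{\rm
Let $\beta\ge0$. The thermostat {\it has no $\beta$-conjugate points} if, along
each thermostat geodesic, no nonzero solution of
\begin{equation}\label{jacobi}
\ddot y-q\dot y+(\beta\K-\G q)\,y=0
\end{equation}
has two zeros. The supremum $\bter\in[0,\infty]$ of such $\beta$ is the {\it
terminator value}.}
\end{Definition}

Our purpose is to give a short proof of the main theorem of \cite{AZ}.

\begin{Theorem}[Assylbekov--Zhou]\label{main}
Let $m\ge2$ be an integer. If $(M,g,E)$ is an Anosov Gaussian thermostat on a
closed oriented surface and $\bter\ge(m+1)/2$, then $I_m$ is $s$-injective.
\end{Theorem}

The proof in \cite{AZ} follows the one given for $E=0$ by Paternain, Salo and
Uhlmann \cite{PSU}. After solving $\G u=\varphi$, it uses a bounded solution of
a Riccati equation on all of $SM$ to control the curvature term in the Pestov
identity. This places the high Fourier modes of $u$ in the kernels of two
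elliptic operators $\mu_\pm$. A separate theorem then shows that these kernels
are trivial. For that theorem one proves that the kernels are conformally
invariant, and solves a Poisson equation to reach a thermostat with $\K<0$.
This in turn requires the Gauss--Bonnet theorem and a bound on the genus. The
later work of Assylbekov and Rea \cite{AR}, which assumes $\K<0$ and allows
attenuations, also relies on the injectivity of such operators.

Here neither the injectivity theorem nor a global Riccati solution is needed.
Let $w$ be the part of $u$ with frequencies $\ge m+1$, and let $\psi=Vw$,
scaled so that $|\psi|\le1$. We prove that
$$
\|\G\psi\|^2\ \le\ \frac{m+1}2\,(\K\psi,\psi)\ \le\
\|\G\psi\|^2-\|\Im(\bar\psi\,\G\psi)\|^2 .
$$
Equality on the left forces $\bar\psi\,\G\psi$ to have only negative
frequencies, while the last term forces it to be real. So it vanishes, and the
theorem follows at once.

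The new point is to retain the last term and to play it against the one-sided
spectrum of $\psi$. That term is essentially the defect in Kato's inequality
$|\G|\psi||\le|\G\psi|$. The left inequality is a form of the Pestov identity
computation in \cite{PSU,AZ}, which goes back to Guillemin and Kazhdan
\cite{GK}. The right one comes from Jacobi's classical identity for the index
form, averaged over $SM$ in the manner of Berger and Green \cite{Gr}. Both are
proved in full below. The only dynamical input is the smooth Liv\v sic theorem,
together with the transitivity that it requires, and this input is also needed
in \cite{AZ}.

The same argument gives the injectivity theorem of \cite{AZ} for surfaces with
boundary; see Section~\ref{sec:boundary}. We do not discuss the results of
\cite{AZ} on invariant distributions.

\section{Pestov identity}\label{sec:pestov}

Let $Y=[V,X]$ be the horizontal lift of $iv$. The structure equations of $SM$
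are $[V,Y]=-X$ and $[X,Y]=KV$, and the fields $X,Y,V$ preserve the Liouville
measure $d\Sigma^3$. We write $(u,u')=\int_{SM}u\,\overline{u'}\,d\Sigma^3$,
with norm $\|\cdot\|$. Note that $Vq=-\lambda$ and
$$
Y\lambda-Xq=\langle\nabla_{iv}E,iv\rangle+\langle\nabla_vE,v\rangle=\div_gE .
$$
Set $H:=Y+qV$. Then
\begin{equation}\label{brackets}
[V,\G]=H,\qquad [V,H]=-\G,\qquad \div\G=q,\qquad \div H=-\lambda .
\end{equation}

\begin{Lemma}\label{parts}
For $u,u'\in C^\infty(SM,\C)$ we have
$(\K Vu,u')=(\G u,Hu')-(Hu,\G u')$.
\end{Lemma}
\begin{proof}
The structure equations give
$$
[\G,H]=(K+Xq-Y\lambda-\lambda^2-q^2)V-\lambda X-qY=\K V-\lambda\G-qH .
$$
By \eqref{brackets}, $\G^*=-\G-q$ and $H^*=-H+\lambda$. Hence
$H^*\G-\G^*H=\K V$.
\end{proof}

The choice $u'=Vu$ leads to the Pestov identity of \cite{DP} for Gaussian
thermostats. It is quicker to use the lemma as it stands.

Every $u\in C^\infty(SM,\C)$ has a Fourier series $u=\sum_ku_k$, convergent in
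$C^\infty$, with $u_k\in\Omega_k:=\{f\in C^\infty(SM,\C):Vf=ikf\}$. The spaces
$\Omega_k$ are mutually orthogonal. The {\it frequencies} of $u$ are the $k$
with $u_k\ne0$. Homogeneous polynomials of degree $n$ in
$(\cos\theta,\sin\theta)$ are the linear combinations of
$e^{-in\theta},e^{-i(n-2)\theta},\dots,e^{in\theta}$. So the symmetric
$n$-tensor fields are exactly the functions with frequencies in
$\{-n,-n+2,\dots,n\}$. Finally, write
$$
\G=\mu_++\mu_-,\qquad H=i(\mu_+-\mu_-),\qquad \mu_\pm:=\tfrac12(\G\mp iH).
$$
By \eqref{brackets}, $[V,\mu_\pm]=\pm i\mu_\pm$, so $\mu_\pm$ maps $\Omega_k$
into $\Omega_{k\pm1}$.

\begin{Lemma}\label{lower}
Suppose that $w\in C^\infty(SM,\C)$ has only frequencies $\ge m+1$ and that
$a:=\G w$ lies in $\Omega_m$. Put $\psi:=Vw$ and $R:=\G\psi-i(m+1)a$. Then
$$
\frac{m+1}2\,(\K\psi,\psi)=\|\G\psi\|^2+\frac{m-1}2\,\|R\|^2 .
$$
\end{Lemma}
\begin{proof}
We have $a=\mu_-w_{m+1}$ and $\psi_{m+1}=i(m+1)w_{m+1}$. Therefore
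$$
(\G\psi)_m=i(m+1)a,\qquad (H\psi)_m=(m+1)a .
$$
In particular $R\perp a$, so $\|\G\psi\|^2=(m+1)^2\|a\|^2+\|R\|^2$. Also
$Hw=Va-\G\psi=-ia-R$. Lemma~\ref{parts} with $u=w$ and $u'=\psi$ gives
$$
(\K\psi,\psi)=(a,H\psi)+\big(ia+R,\,i(m+1)a+R\big)=2(m+1)\|a\|^2+\|R\|^2 .
$$
Multiply by $(m+1)/2$ and compare with $\|\G\psi\|^2$.
\end{proof}

\section{An index inequality}\label{sec:index}

\begin{Proposition}\label{upper}
Let $\beta$ be a real number with $0\le\beta\le\bter$. If
$\psi\in C^\infty(SM,\C)$ and $|\psi|\le1$, then
$$
\beta\,(\K\psi,\psi)\le\|\G\psi\|^2-\|\Im(\bar\psi\,\G\psi)\|^2 .
$$
\end{Proposition}
\begin{proof}
For fixed $\psi$, the $\beta$ satisfying this inequality form a closed interval
containing $0$. So we may assume that there are no $\beta$-conjugate points.
We must show that the function
$$
A:=|\G\psi|^2-\beta\K|\psi|^2-\big(\Im(\bar\psi\,\G\psi)\big)^2
$$
has nonnegative integral.

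Fix $p\in SM$ and $T>0$, and evaluate functions on $SM$ at $\phi_t(p)$ for
$0\le t\le T$. Let $J=\exp\int_0^tq\,ds$. Since $\div\G=q$, this is the
Jacobian of $\phi_t$ at $p$. Equation \eqref{jacobi} has a positive solution
$y$ on $[0,T]$: add the solutions with data $(y,\dot y)=(0,1)$ at $t=0$ and
$(y,\dot y)=(0,-1)$ at $t=T$. The real function $r=\dot y/y-q$ satisfies
$\dot r+qr=-r^2-\beta\K$. So for every complex function $z(t)$,
$$
\frac d{dt}\big(r|z|^2J\big)=\big(|\dot z|^2-\beta\K|z|^2-|\dot z-rz|^2\big)J .
$$
Take $z=\chi\psi$, where $\chi(t)$ is smooth and real and $z(0)=z(T)=0$.
Because $r$ and $\chi$ are real and $|\psi|\le1$,
$$
|\dot z-rz|\ge\big|\Im\big(\bar\psi(\dot z-rz)\big)\big|
=|\chi|\,|\Im(\bar\psi\,\G\psi)| .
$$
Integrating the previous identity and expanding
$|\dot z|^2=|\chi\G\psi+\dot\chi\psi|^2$, we obtain
\begin{equation}\label{segment}
\int_0^T\big(\chi^2A+2\chi\dot\chi\Re(\bar\psi\,\G\psi)+\dot\chi^2|\psi|^2\big)
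\,J\,dt\ge0 .
\end{equation}

This inequality no longer involves $r$. Choose $\chi=\sin(\pi t/T)$ and
integrate over $p\in SM$. For each $t$, the change of variables
$p\mapsto\phi_t(p)$ absorbs $J$. Since $\int_0^T\chi\dot\chi\,dt=0$, the result
is
$$
\frac T2\int_{SM}A\,d\Sigma^3+\frac{\pi^2}{2T}\,\|\psi\|^2\ge0 .
$$
Divide by $T$ and let $T\to\infty$.
\end{proof}

\section{Injectivity of $I_m$}\label{sec:inj}

The next statement makes no assumption on the topology of $M$ or on the
hyperbolicity of the flow.

\begin{Theorem}\label{transport}
Let $m\ge2$ and $\bter\ge(m+1)/2$. If a symmetric $m$-tensor field $\varphi$
equals $\G u$ with $u\in C^\infty(SM)$, then $\varphi=\G h$ for a smooth
symmetric $(m-1)$-tensor field $h$.
\end{Theorem}
\begin{proof}
We may take $\varphi$ and $u$ real. The frequencies of $\varphi$ have the
parity of $m$, and $\G$ reverses parity. So we may discard the $u_k$ with
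$k\equiv m\pmod2$. Then
$$
u=\bar w+h+w,\qquad h:=\sum_{|k|\le m-1}u_k,\qquad w:=\sum_{k\ge m+1}u_k,
$$
and $h$ is a symmetric $(m-1)$-tensor field. The function $a:=\G w$ has only
frequencies $\ge m$. It also equals $\varphi-\G(\bar w+h)$, which has only
frequencies $\le m$. Thus $a\in\Omega_m$. Since $\varphi=\bar a+\G h+a$, it
remains to show that $a=0$.

Rescale $u$ and $\varphi$ so that $\psi:=Vw$ satisfies $|\psi|\le1$.
Lemma~\ref{lower} and Proposition~\ref{upper} with $\beta=(m+1)/2$ give
$$
\frac{m-1}2\,\|\G\psi-i(m+1)a\|^2+\|\Im(\bar\psi\,\G\psi)\|^2\le0 .
$$
As $m\ge2$, it follows that $\G\psi=i(m+1)a\in\Omega_m$ and that
$f:=\bar\psi\,\G\psi$ is real. The frequencies of $\bar\psi$ are $\le-m-1$, so
those of $f$ are $\le-1$. But $f_k=\overline{f_{-k}}$ because $f$ is real.
Hence $f=0$.

Consequently $\psi$ vanishes on the open set $\{\G\psi\ne0\}$. Its derivative
$\G\psi$ then vanishes there too, so this set is empty and $a=0$.
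\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An Anosov flow on $SM$ is transitive, by Ghys \cite[Theorem~A]{Gh}. The smooth
Liv\v sic theorem \cite{LMM} states that, for a smooth transitive Anosov flow
on a closed manifold, a smooth function with zero integral over every closed
orbit is the derivative of a smooth function along the flow. So
$I_m\varphi=0$ gives $\varphi=\G u$ with $u\in C^\infty(SM)$, and
Theorem~\ref{transport} applies.
\end{proof}

\begin{Remark}{\rm
Theorem~\ref{transport} applies to a flat torus with $E=0$, where $\mu_+$
annihilates every $e^{ik\theta}$. So the injectivity of $\mu_\pm$ is not used
even implicitly. In the Anosov case $u-h$ is invariant, hence constant by
transitivity. Thus $u$ itself has only frequencies $|k|\le m-1$, as in
\cite{AZ}.}
\end{Remark}

\section{Results for surfaces with boundary}\label{sec:boundary}

This section is not used in the proof of Theorem~\ref{main}. Suppose now that
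$\p M\neq\emptyset$. Let $\rho\ge0$ be a boundary defining function, viewed as
a function on $SM$. The boundary is {\it strictly thermostat convex} if
$\G^2\rho<0$ on the set $S(\p M)$ of unit vectors tangent to $\p M$. The
thermostat is {\it non-trapping} if every orbit reaches $\p SM$ in finite time,
both forwards and backwards. The simple thermostats of \cite{AZ} have both
properties. We write $\tau(p)$ for the forward exit time. Now $I_m$ integrates
over the orbits joining boundary points, and $\bter$ is defined using these
orbits.

\begin{Theorem}
Let $(M,g,E)$ be non-trapping with strictly thermostat convex boundary. Let
$m\ge2$ and $\bter\ge(m+1)/2$. If $I_m\varphi=0$, then $\varphi=\G h$ for a
smooth symmetric $(m-1)$-tensor field $h$ vanishing on $\p M$.
\end{Theorem}
\begin{proof}
The function $u(p)=-\int_0^{\tau(p)}\varphi(\phi_t(p))\,dt$ solves
$\G u=\varphi$ and vanishes on $\p SM$. We check that it is smooth by the usual
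fold argument (compare \cite{PU,AR}). Away from $S(\p M)$ orbits exit
transversally, so $\tau$ and $u$ are smooth there. Near a point of $S(\p M)$,
extend all data across the boundary and take a smooth local solution of
$\G U=\varphi$. A flow box and the Morse lemma with parameters give coordinates
$(s,\xi)\in\R\times\R^2$ in which $\xi$ is constant on orbits and
$\rho=b(\xi)-s^2$. By Whitney's theorem on smooth even functions \cite{Wh},
$$
\tfrac12\big(U(s,\xi)+U(-s,\xi)\big)=W(s^2,\xi)
$$
with $W$ smooth. On each orbit $u-U$ is constant, and $u=0$ at both ends
$s=\pm\sqrt{b(\xi)}$. Hence $u=U-W(b(\xi),\xi)$, which is smooth.

Since $\p SM$ is a union of fibres, the functions $h$, $w$ and $\psi$ in the
proof of Theorem~\ref{transport} vanish on it. So no boundary term arises in
Lemma~\ref{lower}. To obtain Proposition~\ref{upper} for $\psi$, use
\eqref{segment} with $p\in\p SM$ pointing strictly inwards, $T=\tau(p)$ and
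$\chi=1$. This gives $\int_0^{\tau(p)}AJ\,dt\ge0$. The map
$(p,t)\mapsto\phi_t(p)$, $0<t<\tau(p)$, parametrizes the interior of $SM$. It
pulls $d\Sigma^3$ back to $J\,dt\,d\sigma(p)$, where
$d\sigma=|\iota_{\G}d\Sigma^3|$ on $\p SM$. Hence
$\int_{SM}A\,d\Sigma^3\ge0$, and the proof of Theorem~\ref{transport} goes
through unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} Y. M. Assylbekov, F. T. Rea, {\it The attenuated ray transforms on
Gaussian thermostats with negative curvature}, arXiv:2102.04571.

\bibitem{AZ} Y. M. Assylbekov, H. Zhou, {\it Invariant distributions and tensor
tomography for Gaussian thermostats}, Comm. Anal. Geom. {\bf 25} (2017);
arXiv:1410.7006.

\bibitem{DP} N. S. Dairbekov, G. P. Paternain, {\it Entropy production in
Gaussian thermostats}, Comm. Math. Phys. {\bf 269} (2007), 533--543.

\bibitem{Gh} \'E. Ghys, {\it Flots d'Anosov sur les $3$-vari\'et\'es fibr\'ees
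en cercles}, Ergodic Theory Dynam. Systems {\bf 4} (1984), 67--80.

\bibitem{Gr} L. W. Green, {\it Auf Wiedersehensfl\"achen}, Ann. of Math.
{\bf 78} (1963), 289--299.

\bibitem{Gu} C. Guillarmou, {\it Invariant distributions and X-ray transform
for Anosov flows}, J. Differential Geom. {\bf 105} (2017), 177--208.

\bibitem{GK} V. Guillemin, D. Kazhdan, {\it Some inverse spectral results for
negatively curved $2$-manifolds}, Topology {\bf 19} (1980), 301--312.

\bibitem{JP} D. Jane, G. P. Paternain, {\it On the injectivity of the X-ray
transform for Anosov thermostats}, Discrete Contin. Dyn. Syst. {\bf 24} (2009),
471--487.

\bibitem{LMM} R. de la Llave, J. M. Marco, R. Moriy\'on, {\it Canonical
perturbation theory of Anosov systems and regularity results for the Liv\v sic
cohomology equation}, Ann. of Math. {\bf 123} (1986), 537--611.

\bibitem{PSU} G. P. Paternain, M. Salo, G. Uhlmann, {\it Spectral rigidity and
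invariant distributions on Anosov surfaces}, J. Differential Geom. {\bf 98}
(2014), 147--181.

\bibitem{PU} L. Pestov, G. Uhlmann, {\it Two dimensional compact simple
Riemannian manifolds are boundary distance rigid}, Ann. of Math. {\bf 161}
(2005), 1093--1110.

\bibitem{Wh} H. Whitney, {\it Differentiable even functions}, Duke Math. J.
{\bf 10} (1943), 159--160.

\end{thebibliography}

\end{document}
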